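# Dark-bright Solitons at Arbitrary Interaction Strengths: Existence, Uniqueness and Stability in Atomic Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the stationary single-humped dark-bright solitons of two coupled Gross-Pitaevskii equations with arbitrary repulsive coefficients $g_{ij}$. They form one branch, whose range we determine exactly. If the bright species is at least as self-repulsive as the dark one, $g_{22}\ge g_{11}$, the entire branch is nonlinearly orbitally stable for every $g_{12}$. For each ratio $g_{22}/g_{11}<1$, unstable solitons occur. For the solitons known in closed form we find the exact instability threshold, $3g_{12}=g_{11}+2g_{22}$, and on its stable side we prove stability at every velocity. We also prove that out-of-phase soliton lattices are unstable in miscible mixtures.

## I. Introduction

A dark-bright (DB) soliton is a density notch in one repulsive field that traps a bump of a second field. Such states are explicit in the integrable Manakov model [1]. They were predicted for binary Bose-Einstein condensates in Ref. [2] and later observed, singly and in trains [3]. Real mixtures have unequal, tunable coefficients $g_{ij}$, so it matters which properties survive when integrability is lost.

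Yan, Tsitoura, Kevrekidis and Frantzeskakis [4] obtained tanh-sech solitons and elliptic lattices for unequal coefficients. Their formulas require $g_{12}$ to lie between $g_{11}$ and $g_{22}$, and give one soliton for each background density. Existence elsewhere, and stability, were studied numerically.

Our aim is to settle these questions by proof, for the homogeneous system. We show the following.

1. For all $g_{ij}>0$, the stationary DB solitons form a single branch with a known range.
2. If $g_{22}\ge g_{11}$, all of them are orbitally stable. This fails for every ratio $g_{22}/g_{11}<1$.
3. The closed-form solitons are stable at every velocity, unless $g_{22}<g_{12}$ and $3g_{12}\le g_{11}+2g_{22}$. When both inequalities are strict, the soliton at rest is unstable.
4. Every out-of-phase lattice with $g_{12}^2\le g_{11}g_{22}$ is unstable.

The closest earlier work is as follows. Explicit and variational profiles and numerical existence borders appear in Refs. [5]. López-Martínez [6] proved existence of moving DB solitons in miscible mixtures under smallness conditions, and noted that orbital stability was open even in the Manakov case. Kowalczyk, Mederski and Miranda [7] proved global well-posedness and the stability of dark solitons with an *empty* bright component. They posed stability with a nonzero bright component as an open problem for $g_{12}>g_{11}$, $g_{12}^2<g_{11}g_{22}$. Items 2 and 3 answer it for the stationary and the closed-form solitons.

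Our stability criterion is a two-component version of the scalar one of Barashenkov and of Di Menza and Gallo [8]. Related sign changes of the inertial mass are known for spin solitons and heavy impurities [9]. We use the energy-momentum method [10], a distance like that used for black solitons [11], and a positivity argument familiar from domain walls [12]. The main new ingredients are the profile bounds of Sec. II B and the slope estimate of Appendix A.

Section II constructs the solitons and finds the sign of their inertial mass. Section III treats stability, and Sec. IV lists what remains open.

## II. Model Setup and Analytical Considerations

We scale $g_{11}$ and the dark chemical potential to 1, and put $\alpha=g_{12}/g_{11}$, $\beta=g_{22}/g_{11}$. Then

$$
\begin{aligned}
i\partial_t\psi_1&=-\tfrac12\psi_1''+(|\psi_1|^2+\alpha|\psi_2|^2-1)\psi_1,\\
i\partial_t\psi_2&=-\tfrac12\psi_2''+(\alpha|\psi_1|^2+\beta|\psi_2|^2-\mu)\psi_2 .
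\end{aligned}\tag{1}
$$

Let $\gamma=\beta-\alpha^2$, which is positive for miscible mixtures, and let $\delta=\alpha-\mu$.

A *DB soliton* is a real stationary solution $(u,v)$ with $\delta>0$ such that:

- $u$ is odd and nondecreasing;
- $v>0$ is even and nonincreasing for $x>0$;
- $(u,v)\to(1,0)$ as $x\to\infty$.

The condition $\delta>0$ means that the tails are exponential. We write

$$\rho=1-u^2,\quad n=v^2,\quad q=\rho-\alpha n,\quad V=\delta+\gamma n-\alpha q,\quad p=u'^2,\quad r=v'^2 .$$

The stationary equations and their first integral are

$$u''=-2qu,\qquad v''=2Vv,\qquad p+r=W:=q^2+\gamma n^2+2\delta n. \tag{2}$$

In particular, $dp/d\rho=2q$ and $dr/dn=2V$.

A perturbation $F+iG$ obeys $\partial_tF=L_-G$, $\partial_tG=-L_+F$ to linear order. Here $L_1=-\frac12\partial_x^2-q$, $L_2=-\frac12\partial_x^2+V$, and

$$L_-=\begin{pmatrix}L_1&0\\0&L_2\end{pmatrix},\qquad L_+=L_-+2\begin{pmatrix}u^2&\alpha uv\\ \alpha uv&\beta v^2\end{pmatrix}.$$

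We denote their quadratic forms by $Q_\pm$.

Since $L_+(u',v')=0$, the strong maximum principle and Hopf's lemma give $u'>0$, $v'<0$ for $x>0$, and $v''(0)<0$. Set $a=u'(0)>0$, $h=v(0)$, $H=h^2$ and $c=q(0)=1-\alpha H$. Evaluating (2) at $x=0$ gives

$$\beta H<\mu,\qquad a^2=1-2\mu H+\beta H^2=c^2+\gamma H^2+2\delta H,\qquad H<\beta^{-1/2}. \tag{3}$$

The closed-form solitons of Ref. [4] are

$$u=\tanh\kappa x,\quad v=h\,\mathrm{sech}\,\kappa x,\qquad \kappa^2=1-\alpha H=\alpha-\beta H=2\delta. \tag{4}$$

Thus $H=(1-\alpha)/(\alpha-\beta)$, except in the Manakov case $\alpha=\beta=1$, where any $H\in(0,1)$ is allowed.

### A. Single DB soliton in the homogeneous system

In this subsection we work on $x>0$. Let $K=-4\alpha uu'vv'>0$. If $g(0)=0$, the substitution $f=u'\xi$, $g=v'\zeta$ yields

$$Q_+(f,g)\ge\tfrac12\int\big[p\,\xi'^2+r\,\zeta'^2+K(\xi-\zeta)^2\big]. \tag{5}$$

This is an identity for test functions, and it extends by Fatou's lemma. We also have

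$$Q_+(f,g)=\langle L_1f,f\rangle+\langle L_2g,g\rangle+2\int\big[(uf+\alpha vg)^2+\gamma v^2g^2\big]. \tag{6}$$

If $f(0)=0$, the first two terms equal $\frac12\int u^2[(f/u)']^2$ and $\frac12\int v^2[(g/v)']^2$, so they are nonnegative.

The essential spectrum of $L_+$ starts at $\min(2,\delta)$. By (5), $L_+$ with Dirichlet conditions is therefore positive and invertible. Hence there is a decaying solution $Z=(f_0,g_0)$ of $L_+Z=0$ with $f_0(0)=0$ and $g_0(0)=1$. Testing with the positive part of $f_0$ and the negative part of $g_0$ shows that $f_0\le0\le g_0$. Green's formula gives, for bounded solutions,

$$L_+(f,g)=(F_1,F_2),\quad f(0)=g(0)=g'(0)=0\ \Longrightarrow\ \int(F_1f_0+F_2g_0)=0. \tag{7}$$

**Local continuation.** Write $v=hz$ with $z(0)=1$. We solve for $(u-\tanh x,z,\mu)$, with the two functions square integrable together with two derivatives, and with $H$ as the parameter. At $H=0$ the only monotone solution is

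$$u=\tanh x,\quad z=\mathrm{sech}^s x,\quad \mu=\mu_*:=\alpha-s^2/2,\qquad s(s+1)=2\alpha,\ s>0.$$

The linearized problem is Fredholm of index zero. A kernel element satisfies $L_+(f,g)=k(0,v)$ with $f(0)=g(0)=g'(0)=0$. Then $k=0$ by (7), and so $f=g=0$. At $H=0$ the system is triangular and its kernel is again trivial. The implicit function theorem thus continues each solution uniquely and smoothly in $H$.

Monotonicity persists. On a fixed interval $[0,R]$ this follows from $C^2$ closeness. For $x>R$, with $R$ large, both $V$ and $2u^2-q$ are positive. The maximum principle then gives first $z>0>z'$, and next $u'>0$.

**Compactness.** Take solitons whose amplitudes tend to some $H\in[0,\beta^{-1/2})$. A subsequence converges locally to a monotone solution that obeys (2), with $\delta\ge0$. At infinity it tends to an equilibrium with $W=0$.

Suppose $\delta>0$. An equilibrium with $u=0$ has $W=1-\beta n^2>0$, and one with $q=V=0$, $n>0$ has $W=\delta n>0$. The limit at infinity is therefore $(1,0)$. Monotonicity gives uniform exponential tails, so the convergence is strong.

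The case $\delta=0$ is impossible if $H=0$, since $z$ would be positive and strictly concave on the line. It is also impossible if $\gamma\le0$, as we now show.

First, $u\not\equiv0$. Otherwise $v$ would be concave, hence constant, and $a^2=1-\beta H^2>0$. So $u'>0$, and $p+r\le q^2$ forces $0<u'\le q$, the sign of $q$ being fixed by the boundedness of $u$. Then $(u'-\rho)'=2u(u'-q)\le0$. Since $q(\infty)=0$, this gives

$$u'\ge\rho-\rho(\infty)\ge q .$$

Hence $r\equiv0$ and $V\equiv0$, which contradicts $V=\gamma n-\alpha q<0$.

**The branch.** Let $Y=(f_Y,g_Y)=h\,\partial_h(u,v)$ and $\dot\mu=h\,d\mu/dh$. Then

$$L_+Y=\dot\mu\,(0,v),\qquad \dot\mu\int vg_0=h\,Q_+(Z). \tag{8}$$

By (6), $\dot\mu>0$ if $\gamma>0$, and $\dot\mu\ge0$ if $\gamma=0$. So for either sign of $\gamma$, $\delta$ cannot reach zero as $H$ decreases. Every soliton therefore continues down to the unique solution at $H=0$, and there is only one branch.

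For $\gamma\le0$ the branch continues up to $H=\beta^{-1/2}$. For $\gamma>0$, Eq. (3) gives $H<\alpha/\beta<\beta^{-1/2}$, so it can end only when $\delta\to0$. We have proved:

**Result 1.** *If $\gamma\le0$, there is exactly one DB soliton for each $H\in(0,\beta^{-1/2})$. If $\gamma>0$, there is exactly one for each $\mu\in(\mu_*,\alpha)$. There are no others.*

### B. Bounds on the profile

Put $m=n/\rho$, $\tau=q/\rho=1-\alpha m$, $b=p/\rho^2$ and $\sigma=\rho+u^2m$. At a critical point of $m$, including $x=0$, we have $r=mu^2p/\rho$. There Eq. (2) gives $m''=2m(b+2V-2\tau u^2)$ and

$$b\sigma=\rho\tau^2+m(\gamma n+2\delta).$$

Combining these, we obtain three expressions for $m''$:

$$m''/4=b(\sigma+m/2)-\tau\sigma-\delta m, \tag{9}$$

$$m''/2=(b-\tau)(\sigma+m)-\rho m\,[(\alpha-1)\tau-\gamma m], \tag{10}$$

$$\frac{m''}{4m}=\Omega-\delta-\frac{\tau}{m\sigma}\big[\sigma^2-\rho\tau(\sigma+m/2)\big], \tag{11}$$

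where $\Omega=(\gamma n+2\delta)(1+m/2\sigma)$.

**First bounds.** We claim that

$$a^2\ge\frac{2c}{2+H}\quad\text{for all couplings}, \tag{12}$$

$$a^2\ge c\ \text{ and }\ q\ge0\quad\text{if }\alpha\ge1,\ \gamma\le0,\ c>0. \tag{13}$$

We may assume $c>0$. If $\tau\ge c$ everywhere, both claims follow from $a^2=2\int_0^1\tau\rho\,d\rho$.

Otherwise, maximize $\tau$ between $0$ and $\inf\{x>0:\tau<c\}$. This gives a point $x_1\ge0$ with $m'=0$, $m''\ge0$ and $m\le H$, such that $\tau\ge c$ on $[0,x_1]$. With values taken at $x_1$,

$$a^2\ge b\rho^2+c(1-\rho^2).$$

Equation (9) and $\sigma\ge\rho$ give $b\ge c\rho/(\rho+H/2)$, which yields (12). Under the hypotheses of (13), Eq. (10) gives $b\ge\tau\ge c$, so $a^2\ge c$.

Suppose, under the same hypotheses, that $q<0$ somewhere. Since $p=2\int_0^\rho q\,d\rho>0$, the function $q$ is positive at arbitrarily large $x$. Hence $\tau$ has a negative local minimum at some $x_2>x_1$.

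The bracket in (11) is positive at $x_2$ because $\tau<0$. It is positive at $x_1$ because $\rho\tau\le\rho(1-m)=\sigma-m$. Therefore $\Omega(x_1)>\delta>\Omega(x_2)$.

However, $\gamma n+2\delta$ is positive at $x_1$ and nondecreasing in $x$. Also $\sigma/m=1+\rho(1/m-1)$ is smaller at $x_2$ than at $x_1$, since $m(x_1)<1$ and $m(x_1)<m(x_2)$. So $\Omega(x_2)>\Omega(x_1)$, a contradiction. This proves (13).

**The main bound.** We next show that

$$p\ge a^2\rho^3\quad\text{if }\beta\ge1. \tag{14}$$

Here $H<1$ by (3). The function $p-a^2\rho^3$ vanishes at $\rho=0$ and $\rho=1$. Suppose it has a negative minimum. At that point

$$\tau=\tfrac32a^2\rho,\qquad 0<\alpha\,dn/d\rho\le1-2\tau .$$

We use $r=u^2p\,(dn/d\rho)^2/n$, together with $(1-2\tau)^2\le(1-\tau)^3$ for $0<\tau<\frac12$. This gives

$$W/\rho^2<\tfrac23\tau+(a^2-\tfrac23\tau)(1-\tau)^2/\alpha. \tag{15}$$

If $\tau\ge c$, then $m\le H<1$, so the right side is at most $a^2$. But (3) gives $W/\rho^2\ge1-2\mu m+\beta m^2\ge a^2$, a contradiction.

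If $\tau<c$, put $y=\alpha H=1-c$. Since $n\le H$, we have $W\ge q^2+n^2(a^2-c^2)/H^2$. Insert this in (15), multiply by $y^2/(1-\tau)^2$, and use $(\frac23\tau-\tau^2)/(1-\tau)^2\le(2\tau+\tau^2)/3$. The result is

$$D(a^2,H):=(a^2-\tfrac23\tau)(1-Hy)+\tfrac23\tau-c^2-\tfrac13y^2(2\tau+\tau^2)<0. \tag{16}$$

Now hold $y,c,\tau$ fixed. By (12), and by (3) with $\beta\ge1$ and $\mu<\alpha$,

$$a^2\ge A_1(H):=\frac{2c}{2+H},\qquad a^2\ge A_2(H):=1-2y+H^2 .$$

Let $J$ be the smallest number in $[H,1)$ with $A_2(J)\ge A_1(J)$. It exists because $A_2(1)>A_1(1)$. As $A_1$ is decreasing, $a^2\ge A_2(J)>\frac23\tau$. In this range $D$ increases in its first argument and decreases in its second. Hence $D(A_2(J),J)<0$.

Write $y=\theta J$ and $\epsilon=1-\theta$. The condition $A_2(J)\ge A_1(J)$ reads $2\theta\le1+J$. It implies $\epsilon>0$, $|J-\theta|\le\epsilon$ and $\tau<1-\theta J\le3\epsilon$. Expanding,

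$$
\frac{D(A_2(J),J)}{J^2}=\epsilon^2(1+\theta)-\theta(J-\theta)^2+\tfrac23\epsilon\theta\tau-\tfrac13\theta^2\tau^2\ \ge\ (\epsilon-\tfrac13\theta\tau)(\epsilon+\theta\tau)\ \ge\ 0 .
$$

This contradiction proves (14).

### C. Inertial mass of the DB soliton

Let $N=\int_{\mathbb R}n$ and $N_d=\int_{\mathbb R}\rho$, and define

$$M=N-N_d+\int_{\mathbb R}\Big(\frac{\rho}{u^2}-\frac1{a^2x^2}\Big)dx. \tag{17}$$

Formally, $M$ is the derivative of the momentum with respect to the velocity, taken at rest. Our proofs use only (17). For the solitons (4),

$$M=2(H-2)/\kappa. \tag{18}$$

**The case $\beta\ge1$.** By (14), $(u/\sqrt\rho)'\ge a$, so $\rho/u^2\le1/(ax)^2$. The inequality is strict for large $x$, so the integral in (17) is negative. It remains to show that $N\le N_d$.

If $\alpha\ge1$, set $S=u^2+v^2$. Equation (2) gives

$$\tfrac12S''=2W+u^4+2\alpha u^2v^2+\beta v^4-1\ge S^2-1 .$$

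Hence $S\le1$, that is, $n\le\rho$.

If $\alpha<1$, then $\gamma>0$, and we use

$$-q''+4(u^2+\alpha^2n)q=2p+2\alpha r+4\alpha n(\delta+\gamma n). \tag{19}$$

It shows that $q\ge0$ whenever $\gamma\ge0$. Then $B=-v'/v$ satisfies $B^2=r/n\le2\delta+\gamma n$, and

$$B'=B^2-2V\le2\alpha\rho-(\beta+\alpha^2)n .$$

Since $B(0)=0$ and $B\ge0$ for $x>0$, integration gives $N\le2\alpha N_d/(\beta+\alpha^2)\le N_d$.

**The case $\beta<1$.** Let $\alpha$ increase to $\alpha_0=\sqrt\beta<1$, and take $\delta=\gamma^2$. Result 1 provides these solitons. The limit is of the magnetic-soliton type [13].

We have $q\ge0$ and $B=O(\sqrt\gamma)$. The equation $B'=B^2-2V$ then shows that the integral of $q$ over a unit interval tends to zero, uniformly. As $q'$ is bounded, $\max q\to0$. At the maximum of $q$, Eq. (19) gives $4\alpha(1-q)q\le2q^2+O(\gamma)$. Hence $q=O(\gamma)$.

In the variable $X=\sqrt\gamma\,x$, the first two derivatives of $u$ and $v$ are now bounded. A subsequence converges locally in $C^1$. Its limit has $\rho=\alpha_0n$ and $u_X^2+v_X^2=n^2$, and therefore

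$$u_X^2=\frac{\rho^3}{\alpha_0(u^2+\alpha_0\rho)}\le\frac{\rho^3}{\alpha_0^2},\qquad u_X(0)=\frac1{\alpha_0}.$$

Thus $\rho/u^2\ge\alpha_0^2/X^2$ in the limit.

Before the limit, $u\le ax$ by concavity. The total integrand $n+\rho^2/u^2-1/(ax)^2$ of $M$ is therefore at least $-\min(2,1/(ax)^2)$, which is integrably bounded in the variable $X$. Fatou's lemma gives

$$\liminf\sqrt\gamma\,M\ge(\alpha_0^{-1}-1)\int\rho\,dX>0 .$$

**Result 2.** *If $\beta\ge1$, every DB soliton has $M<0$, whatever the value of $\alpha$. For each $\beta<1$, there are miscible couplings that carry DB solitons with $M>0$.*

## III. Stability Results

We consider data with $\psi_1'\in L^2$, $1-|\psi_1|^2\in L^2$ and $\psi_2\in H^1$. For all such data, Eq. (1) has a unique global solution, continuous in time [7]. It conserves $N=\int|\psi_2|^2$, the energy $E=\frac12\int(|\psi_1'|^2+|\psi_2'|^2+W)$, and the momentum

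$$P=\lim_{R\to\infty}\Big(\int_{-R}^R\mathrm{Im}(\bar\psi_1\psi_1'+\bar\psi_2\psi_2')-[\arg\psi_1]_{-R}^R\Big)\quad \text{mod } 2\pi .$$

Here $W$ is evaluated on the densities of $\psi$.

The distance to a profile $U$, with $\varepsilon=\psi-U$, is given by

$$d^2=\|\varepsilon_1'\|_2^2+|\varepsilon_1(0)|^2+\big\||\psi_1|^2-|U_1|^2\big\|_2^2+\|\varepsilon_2\|_{H^1}^2 .$$

The orbital distance is the infimum of $d$ over translations of $\psi$ and phase rotations of each component. A soliton is *orbitally stable* if this distance stays arbitrarily small for all time whenever it is initially small enough. No symmetry is imposed on the perturbation.

### A. Single DB soliton at rest

The form $Q_-$ is defined on pairs $G$ with $G_1'\in L^2$ and $G_2\in H^1$. Let $T=(u',v')$ and

$$\Theta=(u\Gamma,\,-xv),\qquad \Gamma(x)=-\frac1{a^2x}+\int_0^x\Big(\frac{\rho}{u^2}-\frac1{a^2x'^2}\Big)dx' .$$

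The first component of $\Theta$ is smooth, even and bounded, and equals $-1/a$ at the origin. Since $u^2\Gamma'=\rho$, we have $L_-\Theta=T$. Integration by parts gives $Q_-(\Theta)=\langle\Theta,T\rangle=M/2$.

**Negative mass.** Write any $G\perp T$ as $k\Theta+G^0$ with $G^0_1(0)=0$. Then

$$Q_-(G)=Q_-(G^0)-k^2M/2 .$$

As in (6), $Q_-(G^0)\ge0$, with equality only if $G^0=(k_1u+k_2|u|,\,k_3v)$. When $k=0$, orthogonality to $T$ forces $k_2=0$. So for $M<0$, the form $Q_-$ is nonnegative on $T^\perp$ and vanishes only on the two phase modes.

On (even, odd) pairs, Eq. (5) shows that $Q_+\ge0$, with kernel spanned by $T$. On (odd, even) pairs we need the condition

$$Q_+(f,g)>0\quad\text{for all }(f,g)\ne0\text{ with }\int vg=0. \tag{20}$$

Appendix A proves (20) if $\gamma\ge0$, if $\alpha\ge1$, or if the soliton is of the form (4). Appendix B shows that these positivity properties imply orbital stability.

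**Positive mass.** The (even, odd) pair $G=(|u|,0)-2\Theta/M$ is orthogonal to $T$ and has $Q_-(G)=-2/M<0$. A cutoff at large distance, followed by a small correction along $T$, places it in $H^1$ with the same two properties. Hence

$$-\lambda^2:=\inf_G\ Q_-(G)\big/\langle L_+^{-1}G,G\rangle$$

is negative, where $G$ runs over nonzero (even, odd) pairs in $H^1$ orthogonal to $T$.

The denominator is equivalent to $\|G\|_{H^{-1}}^2$. Since $\|G\|_2^2\le\|G\|_{H^1}\|G\|_{H^{-1}}$, the infimum is finite, and minimizing sequences with denominator 1 are bounded in $H^1$. Both forms are weakly lower semicontinuous and the infimum is negative, so it is attained.

The minimizer obeys $L_-G=-\lambda^2L_+^{-1}G+kT$ for some $k$. With $F=-\lambda L_+^{-1}G+kT/\lambda$, we get $\lambda F=L_-G$ and $\lambda G=-L_+F$. This is a localized mode growing as $e^{\lambda t}$.

If $\beta\ge1$, then either $\gamma\ge0$ or $\alpha>1$. Combining the above with Result 2 gives our main conclusion.

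**Result 3.** *A DB soliton with $M>0$ is linearly unstable. One with $M<0$ is orbitally stable if $\gamma\ge0$, if $\alpha\ge1$, or if it is of the form (4). In particular, for $g_{22}\ge g_{11}$ every DB soliton is orbitally stable, for every $g_{12}>0$. For every ratio $g_{22}/g_{11}<1$ this statement is false.*

By (18), the soliton (4) is stable for $H<2$ and unstable for $H>2$. If $\alpha\ge1$, then $H<1$. In the immiscible window $g_{22}<g_{12}<g_{11}$, instability occurs for $3g_{12}<g_{11}+2g_{22}$.

For example, $(\alpha,\beta)=(1/4,1/20)$ gives $H=15/4$, an unstable soliton. The rubidium values $(0.975,0.95)$ used in Ref. [4] give $H=1$, a stable one.

### B. Moving DB solitons

With $H$ and $\kappa$ as in (4), and $|\phi|<\pi/2$, Eq. (1) has the solutions

$$\psi_1=\cos\phi\,\tanh\xi+i\sin\phi,\qquad \psi_2=h\cos\phi\ \mathrm{sech}\,\xi\ e^{i(\nu x-\omega t)}. \tag{21}$$

Here $\nu=\kappa\sin\phi$, $\xi=\kappa\cos\phi\,(x-\nu t)$ and $\omega=\delta+\frac12(\nu^2-\kappa^2\cos^2\phi)$. By reflection and Result 3, it suffices to treat $\phi>0$.

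For arbitrary fields, the relations in (4) give the exact splitting

$$E-\delta N=E_d(\psi_1)+E_b(\psi_2)+\frac{\alpha H}2\int\Big(1-|\psi_1|^2-\frac{|\psi_2|^2}H\Big)^2, \tag{22}$$

$$E_d=\tfrac12\int\big[|\psi_1'|^2+\kappa^2(1-|\psi_1|^2)^2\big],\qquad E_b=\tfrac12\int\Big[|\psi_2'|^2-\frac{\kappa^2}H|\psi_2|^4\Big].$$

On (21) the last term of (22) vanishes, and the two components are scalar solitons of $E_d$ and $E_b$. We use two known facts.

- Among nowhere vanishing fields with momentum $P_1=\int(|\psi_1|^2-1)(\arg\psi_1)'=\pi-2\phi-\sin2\phi$, the dark soliton minimizes $E_d$, with value $e_d(P_1)=\frac43\kappa\cos^3\phi$. Sequences whose energy and momentum tend to these values have a subsequence converging to it in the sense of $d$, up to translation and phase [14].
- At fixed $N$, the sech profile minimizes $E_b$, with a value $e_b(N)$. Minimizing sequences have a subsequence converging to it in $H^1$, up to translation and phase [15].

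A Galilean boost improves the second bound to $E_b\ge e_b(N)+P_2^2/2N$, where $P_2=P-P_1$. Therefore

$$E-\delta N-e_b(N)\ge\mathcal F(P_1):=e_d(P_1)+\frac{(P-P_1)^2}{2N}.$$

At the soliton, $N=2H\cos\phi/\kappa$ and $P_2=\nu N$. Hence $\mathcal F'=0$ and

$$\mathcal F''=\frac{\kappa}{4\cos\phi}\Big(\frac2H-1\Big).$$

For $H<2$ this is a strict local minimum.

Suppose stability failed. We would obtain states at a fixed small orbital distance whose $E$, $N$ and $P$ tend to the soliton's values. Their dark components have no zeros, and their $P_1$ stay near the local minimum. Thus $P_1$ converges to that minimum, both scalar bounds are saturated, and the last term of (22) tends to zero.

Each component then converges to its soliton, up to its own translation and phase. The vanishing of the last term forces the two centers to merge. The orbital distance tends to zero, a contradiction.

**Result 4.** *If $H<2$, the solitons (21) are orbitally stable at every velocity. This includes the Manakov case and the whole miscible window $g_{11}<g_{12}<\sqrt{g_{11}g_{22}}$.*

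### C. Lattices of DB solitons

An *out-of-phase lattice* is a stationary solution with $u$ odd, $v$ even, and both changing sign under $x\to x+2\ell$. On $[0,\ell]$, $u$ increases from zero and $v$ decreases to zero.

Such lattices exist for all couplings, spacings and atom numbers. To see this, minimize the energy on $[0,\ell]$ at fixed norms, with $u(0)=v(\ell)=0$. Rearranging $|u|$ increasingly and $|v|$ decreasingly raises neither the kinetic energy nor $\int u^2v^2$. Reflection and rescaling then give the lattice.

Let $\gamma\ge0$, and take Bloch perturbations with multiplier $-e^{i\theta}$ over the length $2\ell$. At $\theta=0$, Eqs. (5) and (6) hold on $[0,\ell]$. By (5), $L_+\ge0$ on (even, odd) pairs, with a simple kernel. By (6), $L_+>0$ on (odd, even) pairs, because $u^2$ and $v^2$ are not proportional. The second eigenvalue of $L_+$ is therefore positive for small $\theta$.

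The zero modes $u$ of $L_1$ and $v$ of $L_2$ are antiperiodic, with one zero per period. So zero is an edge of the first, possibly closed, gap of each operator. For $0<|\theta|<\pi$, $L_-$ is thus invertible and has two negative eigenvalues.

We finish with an index count of the Jones-Grillakis type [16]. For small $\theta\ne0$, the second eigenvalue of $L_++\lambda^2L_-^{-1}$ is positive at $\lambda=0$ and negative for large $\lambda$. At some $\lambda>0$ this operator has a null vector $F$. Then $(F,G)=(F,\lambda L_-^{-1}F)$ is a growing mode.

**Result 5.** *For $g_{12}^2\le g_{11}g_{22}$, every out-of-phase lattice has a real unstable eigenvalue at every sufficiently small nonzero Bloch wavenumber.*

## IV. Future Challenges & Conclusions

We have found all stationary single-humped DB solitons with exponential tails, for arbitrary repulsive couplings. The resulting practical rule is to place the dark soliton in the species with the weaker self-repulsion. It is then stable for any filling and any inter-species repulsion. With the opposite choice, even the closed-form solitons can be unstable.

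Several questions remain open:

- Condition (20) is not proved in general for immiscible mixtures with $g_{12}<g_{11}$.
- The borderline $M=0$ is undecided, and our instability statements are linear.
- Moving solitons outside the family (21), in-phase lattices and the parabolic trap are not treated here.

## Appendix A: Proof of condition (20)

All integrals here are over $x>0$.

If $\dot\mu\ge0$, then $Q_+(Z)\ge0$ by (8). Write $(f,g)=kZ+\Phi$ with $\Phi(0)=0$. Then $Q_+(f,g)=k^2Q_+(Z)+Q_+(\Phi)$, and (20) follows because $\int vg_0>0$. This covers $\gamma\ge0$.

If $\dot\mu<0$, write $(f,g)=kY+\Phi$ instead. When $\int vg=0$,

$$Q_+(f,g)=Q_+(\Phi)-k^2\dot\mu\int vg_Y .$$

It therefore suffices to prove the Vakhitov-Kolokolov type inequality $\int vg_Y>0$. By (13) and (4), in all remaining cases either $c\le0$, or $q\ge0$ and $a^2\ge c$.

**A scalar maximum principle.** Let $L_+(f,g)=(k_1u,k_2v)$, with $f$ bounded and $g$ decaying. Put $j=r(g/v')'$ and $\tilde j=p(f/u')'$. Direct differentiation gives

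$$j'=-K\Big(\frac f{u'}-\frac g{v'}\Big)-2k_2vv',\qquad j+\tilde j=k_1\rho-k_2n .$$

Dividing the first equation by $K$ and differentiating, we find

$$-\Big(\frac{j'}K\Big)'+\Big(\frac1p+\frac1r\Big)j=\Big(k_1-\frac{k_2}\alpha\Big)\frac\rho p+\frac{k_2}{2\alpha u^2}. \tag{23}$$

Also $j(0)=-v''(0)g(0)$ and $j(\infty)=0$. Hence $j\ge0$ whenever $g(0)\ge0$ and $0\le k_2\le\alpha k_1$. Applied to $Z$, this shows that $g_0/|v'|$ is nonincreasing.

Next take $(f,g)=(u+xu',\,v+xv')-Y$. It has $k_1=2$, $k_2=2\mu-\dot\mu>0$ and $f(0)=g(0)=g'(0)=0$. If $k_2\le2\alpha$, then $g/v'$ is nondecreasing from zero, so $g\le0$. This gives the desired inequality,

$$\int vg_Y\ge\int v(v+xv')=\tfrac12\int v^2>0 .$$

**Proof that $k_2\le2\alpha$.** Let $A=L_1+2u^2$, which is positive under the Dirichlet condition by (5). Let $w\ge0$ be the bounded solution of $Aw=u$, $w(0)=0$. Since $Af_0=-2\alpha uvg_0$, Eq. (7) gives

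$$(2\alpha-k_2)\int vg_0=2\alpha\int(1-2uw)\,vg_0=\int I'\,\frac{g_0}{|v'|},$$

where

$$I(x)=2\alpha\int_0^x(1-2uw)\,v|v'|=aw'(0)-c+q-(w'u'-wu'').$$

The last equality is checked by differentiation. As $g_0/|v'|$ is nonnegative and nonincreasing, it suffices to show that $I\ge0$.

We have $I(0)=0$ and $I(\infty)=aw'(0)-c$. At an interior minimum of $I$, $2uw=1$ and $(uw)'\le0$. There $w'u'-wu''\le q$, so $I\ge I(\infty)$. We thus need only $aw'(0)\ge c$, which is clear if $c\le0$.

Now let $q\ge0$ and $a^2\ge c$. Let $w_1\ge0$ be the decaying solution of $Aw_1=0$ with $w_1(0)=1$. The Wronskian $w_1'u'-w_1u''$ has derivative $4\alpha uv|v'|w_1\ge0$ and vanishes at infinity. So $w_1/u'$ is nonincreasing. Since $u$ is concave, $w_1u/x$ is nonincreasing too.

Finally, $A[w-\frac12(u+xu')]=\alpha u(n+xn'/2)$. Green's formula gives

$$w'(0)-a=\alpha\int\frac{w_1u}x\,(x^2n)'\,dx\ge0 .$$

Hence $aw'(0)\ge a^2\ge c$, which completes the proof.

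## Appendix B: From positivity to orbital stability

Assume $M<0$ and (20). Fix a nonzero, even, smooth function $\chi\ge0$ of compact support. By the implicit function theorem, a translation and two phase rotations of size $O(d)$ achieve

$$\int\chi\,\mathrm{Re}\,\varepsilon_1=\int\chi u\,\mathrm{Im}\,\varepsilon_1=\int\chi\,\mathrm{Im}\,\varepsilon_2=0. \tag{24}$$

They change $d$ by at most a constant factor.

Let $\eta_1=|\psi_1|^2-u^2$ and $\eta_2=|\psi_2|^2-v^2$, and let $\Delta$ denote the deviation from the soliton's value. The energy has the exact expansion

$$\Delta E=Q_-(\varepsilon)+\tfrac12\int(\eta_1^2+2\alpha\eta_1\eta_2+\beta\eta_2^2)=O(d^2). \tag{25}$$

Moreover,

$$\Delta N=2\int v\,\mathrm{Re}\,\varepsilon_2+O(d^2),\qquad \Delta P=-2\langle T,\mathrm{Im}\,\varepsilon\rangle+o(d). \tag{26}$$

To verify the last formula, note that for small $d$, $\psi_1$ stays away from zero on $|x|\ge1$, and $(\arg\psi_1)'$ is $O(d)$ in $L^2$ there. The part of $P$ coming from $\psi_1$ on $|x|>R$ is $\int(|\psi_1|^2-1)(\arg\psi_1)'$. It is $O(d^2)+O(d\,\|\rho\|_{L^2(|x|>R)})$. Expanding the part on $[-R,R]$ leaves the boundary term $[(u-1/u)\,\mathrm{Im}\,\varepsilon_1]_{-R}^R=O(d\sqrt R\,\rho(R))$. Letting $d\to0$ and then $R\to\infty$ gives (26).

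We claim that, for some $C$ and all small $d$ under (24),

$$d^2\le C\,\Delta E+C^2\big[(\Delta N)^2+(\Delta P)^2\big]. \tag{27}$$

If not, there is a sequence with $d\to0$, $\Delta N=o(d)$, $\Delta P=o(d)$ and $\limsup\Delta E/d^2\le0$. Along a subsequence, $\varepsilon/d$ converges weakly and locally uniformly to a limit $e$. Then $\eta_1/d\to2u\,\mathrm{Re}\,e_1$ weakly in $L^2$, so $\mathrm{Re}\,e_1\in H^1$. Also $\eta_2/d\to2v\,\mathrm{Re}\,e_2$ strongly in $L^2$.

The terms containing $q$ and $V-\delta$ converge, because these functions decay exponentially. Lower semicontinuity in (25) then gives

$$Q_+(\mathrm{Re}\,e)+Q_-(\mathrm{Im}\,e)\le0 .$$

By (26), $\int v\,\mathrm{Re}\,e_2=0$ and $\mathrm{Im}\,e\perp T$. The positivity established in Sec. III A makes $e$ a combination of the three symmetry modes, and (24) gives $e=0$. But then (25) yields $\liminf\Delta E/d^2\ge\min(\frac12,\delta)$, a contradiction.

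The right side of (27) is conserved, and is initially $O(d^2)$. By continuity in time, the orbital distance stays below a constant multiple of its initial value for all $t$.
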